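\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\makeatletter\let\c@equation\c@thm\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\NF}{\mathit{NF}}
\newcommand{\NP}{\mathit{NP}}

\title{The minimum number of periodic points in an isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two realization theorems for the periodic points of a diffeomorphism $f$ of a closed manifold of dimension at least four. The first says that, for each $n$, some homeomorphism $g$ isotopic to $f$ has exactly $\NF_n(f)$ solutions of $g^n(x)=x$, where $\NF_n(f)$ is Jiang's lower bound. The second says that the Reidemeister traces of the iterates are the only obstruction to prescribing all these periodic orbits, together with their germs, by a smooth isotopy. Both were previously known in the setting of homotopies through maps that need not be invertible.
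\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

If $f\colon M\to M$ is a self-map of a closed manifold of dimension at least three, then Wecken's theorem~\cite{wecken} says that the Nielsen number is a sharp lower bound for the number of fixed points:
\begin{equation}\label{eq:wecken}
  \min\{\#\Fix(g) \mid g \text{ is homotopic to } f\} = N(f).
\end{equation}
This formula has been extended in two directions. If $f$ is invertible, one may replace homotopies by isotopies; Kelly~\cite{kelly} showed that~\eqref{eq:wecken} survives this change in dimensions at least five. (For surfaces, and for a large class of $3$-manifolds, see~\cite{jg,jww}.) One may also replace fixed points by periodic points. The right side must then be replaced by the number $\NF_n(f)$ of Jiang~\cite{jiang:lectures}, and Halpern conjectured that
\begin{equation}\label{eq:halpern}
  \min\{\#\Fix(g^n) \mid g \text{ is homotopic to } f\} = \NF_n(f)
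\end{equation}
in high dimensions. Jezierski proved this, first in dimensions at least four~\cite{jez1} and then in dimension three~\cite{jez2}.

In this paper we solve the problem that combines the two extensions, and which as far as we know has remained open: does~\eqref{eq:halpern} hold for isotopies? The maps constructed in~\cite{jez1,jez2} are not injective in general, so those proofs do not answer this. Nor can one apply Kelly's theorem to $f^n$, since a homeomorphism isotopic to $f^n$ need not be an $n^{\mathrm{th}}$ power.

From now on $M$ is a closed connected smooth manifold of dimension $d$, and $f$ is a diffeomorphism of $M$. Its mapping torus is
\[ T = (M\times\R)\big/\big((x,t+1)\sim(f(x),t)\big), \qquad \pi\colon T\to\R/\Z. \]
Let $\cR_m$ be the set of free homotopy classes of loops in $T$ whose projections have degree $m$. Traversing $\beta\in\cR_k$ a total of $j$ times gives a class $\beta^j\in\cR_{jk}$. A point $x\in\Fix(f^m)$ determines a loop $t\mapsto(x,t)$, $0\le t\le m$, and hence a class in $\cR_m$. Write $I_m(\alpha)$ for the fixed point index of $f^m$ on the set of points of class $\alpha$, and put
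\[ R_m(f) = \sum_{\alpha\in\cR_m} I_m(\alpha)\cdot\alpha \qquad\in\Z[\cR_m]. \]
This is the \textbf{Reidemeister trace} of $f^m$, with the fixed point classes in each $f$-orbit collected together~\cite{jiang:estimation}. We call $\alpha$ \textbf{essential} if $I_m(\alpha)\ne0$.

\begin{defn}\label{def:NF}
A \textbf{system of $n$-representatives} is a finite set $\cS$ of classes, with degrees dividing $n$, such that every essential class of degree dividing $n$ is a power of a member of $\cS$. The number $\NF_n(f)$ is the minimum of $\sum_{\beta\in\cS}\deg\beta$ over all such systems. The number $\NP_n(f)$ is $n$ times the number of essential classes in $\cR_n$ that are not proper powers.
\end{defn}

These are the invariants of~\cite{jiang:lectures}, written in terms of $T$. If $g$ is any map homotopic to $f$, the classes of the orbits in $\Fix(g^n)$ form a system of $n$-representatives. It follows that $\#\Fix(g^n)\ge\NF_n(f)$, and that $g$ has at least $\NP_n(f)$ points of least period $n$.

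\begin{thm}\label{thm:top}
Let $d\ge4$ and $n\geq 1$. Then $f$ is isotopic, through homeomorphisms, to a homeomorphism $g$ with
\[ \#\Fix(g^n)=\NF_n(f) \]
which has exactly $\NP_n(f)$ points of least period $n$.
\end{thm}

One cannot ask for $g$ to be a diffeomorphism.

\begin{eg}\label{eg:spheres}
Regard $S^3$ as the group of unit quaternions, and let $f$ be the composite of the diffeomorphisms $(p,q)\mapsto(p,pq)$ and $(p,q)\mapsto(pq,q)$ of $S^3\times S^3$. Its Lefschetz numbers are $L(f^m)=2-\operatorname{tr}A^m$, where $A=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Each $\cR_m$ has one element, so $\NF_n(f)=1$ for all $n$. Thus for every $n$ there is a homeomorphism isotopic to $f$ whose $n^{\mathrm{th}}$ iterate has a single fixed point.

Suppose a smooth map $g$ homotopic to $f$ had $\Fix(g^n)=\{x\}$ for $n=3\cdot5\cdot7\cdot11$. By~\cite{ss}, for an odd prime $\ell$ dividing $n$ we have $\ind(g^\ell,x)=\ind(g,x)$ unless $Dg(x)$ has a primitive $\ell^{\mathrm{th}}$ root of unity as an eigenvalue. Since $L(f^\ell)\ne L(f)$ for each of the four primes, $Dg(x)$ would have eight eigenvalues, which is absurd.
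\end{eg}

The difficulty in this example is local: it concerns the indices that the iterates of a single smooth germ can have. Our second theorem says that in the smooth category there are no other difficulties. Note that an isotopy from $f$ to $g$ identifies their mapping tori, so periodic orbits of $g$ have classes in the sets $\cR_m$.

\begin{thm}\label{thm:smooth}
Let $d\ge4$ and $n\ge1$. For $1\le i\le r$, let $\beta_i$ be a class whose degree $k_i$ divides $n$, and let $h_i$ be a germ of a diffeomorphism of $(\R^d,0)$ such that $0$ is isolated in $\Fix(h_i^{n/k_i})$. Suppose that $h_i$ preserves orientation exactly when $T$ is orientable along $\beta_i$. Then the following are equivalent.
\begin{enumerate}
\item There is a smooth isotopy from $f$ to a diffeomorphism $g$ for which $\Fix(g^n)$ consists of $r$ distinct orbits, where the $i^{\mathrm{th}}$ has least period $k_i$ and class $\beta_i$, and the germ of $g^{k_i}$ at one of its points is smoothly conjugate to $h_i$.
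\item For every divisor $m$ of $n$,
\begin{equation}\label{eq:trace}
  R_m(f)=\sum_{k_i\mid m} k_i\,\ind\big(h_i^{m/k_i},0\big)\cdot\beta_i^{\,m/k_i}.
\end{equation}
\end{enumerate}
\end{thm}

The corresponding reduction to local data for smooth \emph{maps} and smooth \emph{homotopies} is due to Graff and Jezierski~\cite{gj}. The case $r=0$ is a converse to the Lefschetz--Nielsen theorem for periodic points.

\begin{cor}\label{cor:converse}
If $d\ge4$, then $f$ is smoothly isotopic to a diffeomorphism $g$ with $\Fix(g^n)=\emptyset$ if and only if $N(f^m)=0$ for every divisor $m$ of $n$.
\end{cor}

Again, the version for homotopies is due to Jezierski; see~\cite{mp} for its relation to the Fuller trace and to topological restriction homology.

\begin{rmk}
Several ingredients of the proofs have precedents. The induction over the divisors of $n$, in which orbits are added and then cancelled in pairs, follows the plan of~\cite{jez1}. Changing a flow inside a thin transverse region goes back to Wilson's plugs~\cite{wilson}, and studying a periodic orbit through its class in the mapping torus goes back to Fuller~\cite{fuller}. That one fixed point of a homeomorphism can carry essentially arbitrary indices of iterates is due to Babenko and Bogaty\u{\i}~\cite{bb}.

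The main new step is Proposition~\ref{prop:cancel}, which cancels two periodic orbits by an isotopy without creating any others of the same or smaller period. The idea is to slow the suspension flow down along an annulus joining the two orbits. Near the annulus the return map is then a contraction over a slow flow on a disc, so its fixed point indices are those of a planar vector field, whose zeros are easy to cancel.
\end{rmk}

We begin in \S\ref{sec:flows} by translating the problem into one about flows on $T$. In \S\ref{sec:normal} we put a periodic orbit into normal form, and in \S\ref{sec:cancel} we prove the cancellation result. The next two sections apply it, to Theorem~\ref{thm:smooth} in \S\ref{sec:smooth} and to Theorem~\ref{thm:top} in \S\ref{sec:top}.

\section{Suspension flows}\label{sec:flows}

A smooth vector field $X$ on $T$ is \textbf{horizontal} if $d\pi(X)=1$, and \textbf{vertical} if $d\pi(X)=0$. The time-one map of a horizontal field restricts to a diffeomorphism $g_X$ of the fiber $M=\pi^{-1}(0)$. Horizontal fields form a convex set containing $\partial_t$, so $g_X$ is smoothly isotopic to $f$, and horizontal fields can be patched by partitions of unity.

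The \textbf{period} of a closed orbit of $X$ always means its least period. Closed orbits of period $m$ correspond to orbits of $g_X$ of least period $m$. By homotopy invariance of the index, $R_m(f)$ can be computed from $g_X$ for any horizontal $X$.

A closed orbit of period $m$ with linearized return map $R$ is \textbf{nondegenerate} if $\det(1-R)\ne0$. Its \textbf{sign} is then the sign of $\det(1-R)$. It contributes $m$ times its sign to the coefficient of its class in $R_m(f)$.

A loop $c\colon\R/m\Z\to T$ is \textbf{horizontal} if $\pi(c(t))=t \bmod 1$. An embedded horizontal loop has a neighborhood with coordinates
\begin{equation}\label{eq:tube}
  (t,u)\in(\R\times\R^d)\big/\big((t+m,u)\sim(t,Ju)\big), \qquad J=\operatorname{diag}(1,\dots,1,\pm1),
\end{equation}
in which $\pi=t\bmod1$ and the loop is $u=0$. Here $\det J=1$ exactly when $T$ is orientable along the loop. A \textbf{tube} is a subset of such a chart in which $u$ is confined to a compact, convex, $J$-invariant neighborhood of $0$.

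\begin{lem}\label{lem:loops}
Every class in $\cR_m$ contains a horizontal loop. If two closed orbits of period $m$ of a horizontal field have the same class, then they are homotopic through horizontal loops, for a suitable choice of their initial points.
\end{lem}
\begin{proof}
Let $\varphi$ be the flow of the field. If $c$ is any loop of degree $m$, then $\pi(c(t))=t+a(t)$ for a periodic real function $a$, and $t\mapsto\varphi_{-a(t)}(c(t))$ is horizontal. Apply this to each stage of a homotopy, choosing $a$ continuously and equal to $0$ at the start. At the end $a$ is an integer constant, so the second orbit is only reparametrized.
\end{proof}

We will use two standard transversality theorems. The first is the multijet transversality theorem for sections of a fiber bundle, relative to a closed set~\cite[Ch.~II]{gg}. The second is the part of the Kupka--Smale theorem~\cite[Ch.~3]{pdm} which says that closed orbits of bounded period can be made hyperbolic by an arbitrarily $C^1$-small perturbation, supported in any open set that contains them. The perturbed field can be kept horizontal by dividing it by $d\pi(X)$.

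\section{Normal forms}\label{sec:normal}

In the coordinates~\eqref{eq:tube}, write $u=(w,y)\in\R^2\times\R^{d-2}$, and let $y\partial_y$ be the radial field in the second factor. Define linear vector fields on the plane by
\[ W_{\pm}=\frac{1}{m+1}\big(\mp w_2\,\partial_{w_1}+w_1\,\partial_{w_2}\big). \]
Thus $W_+$ is a slow rotation and $W_-$ is a saddle; their indices at $0$ are $+1$ and $-1$. Both are transverse to the ray $\{w_1>0,\ w_2=0\}$. No trajectory starting on this ray returns to it in time less than $m+1$, and no nonconstant trajectory closes up in that time.

\begin{lem}\label{lem:normal}
Let $d\geq4$, and let $\gamma$ be a nondegenerate closed orbit of $X$ of period $m$ and sign $\pm$. We can change $X$ in an arbitrarily small neighborhood of $\gamma$, without changing the set of closed orbits of period at most $m$, so that in suitable coordinates near $\gamma$
\begin{equation}\label{eq:normal}
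  X=\partial_t+W_\pm-y\partial_y .
\end{equation}
\end{lem}
\begin{proof}
We first observe that the path components of $\{R\in GL_d(\R)\mid\det(1-R)\neq0\}$ are distinguished by the signs of $\det R$ and $\det(1-R)$. Indeed, we may assume $R$ has distinct eigenvalues. Two real eigenvalues in the same one of the intervals $(-\infty,0)$, $(0,1)$, $(1,\infty)$ can be brought together and moved off the real axis, and any conjugate pair can be moved to a double eigenvalue $\frac12$. In this way $R$ is joined to a conjugate of $\operatorname{diag}(a,b,\frac12,\dots,\frac12)$, where $a\in\{\frac12,2\}$ and $b=\pm\frac12$ are determined by the two signs. The conjugacy class of a diagonal matrix is connected, because the matrix commutes with a reflection.

Now write $X=\partial_t+A(t)u+O(|u|^2)$ near $\gamma$, and let $R$ be the linearized return map. A closed orbit of period at most $m$ which comes close enough to $\gamma$ stays in the chart, and hence gives a fixed point of the return map. This remains so for all the fields below, since they move $u$ at speed $O(|u|)$. Cutting off the term $O(|u|^2)$ in a small tube leaves a return map of the form $Ru+O(|u|^2)$, so it creates no such orbit. We may therefore assume that $X$ is linear near $\gamma$.

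The return map $R_1$ of~\eqref{eq:normal} has the same two signs as $R$. Choose a smooth path $R_s$ from $R_0=R$ to $R_1$ with $\det R_s\ne0\ne\det(1-R_s)$. It lifts to a path of linear fields $\partial_t+A_s(t)u$ on the chart, with $A_0=A$ and with return maps $R_s$. To see this, multiply the fundamental solution of $A$ on the right by $R_0^{-1}R_{s\chi(t)}$, where $\chi\colon[0,m]\to[0,1]$ is $0$ near $0$ and $1$ near $m$.

Choose a function $s$ of $\log|u|$ which is $0$ outside a small tube, is $1$ near $\gamma$, and has derivative at most $\delta$ in absolute value. Replace $X$ by $\partial_t+A_{s}(t)u$. In time $m$ the quantity $\log|u|$ changes by a bounded amount, so the new return map is
\[ u\longmapsto R_{s(\log|u|)}\,u+O(\delta|u|). \]
For small $\delta$ its only fixed point is $0$. Near $\gamma$ the new field is linear with return map $R_1$. Finally, two linear fields with the same return map differ by a fiberwise linear change of coordinates, given by the quotient of their fundamental solutions.
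\end{proof}

\section{Cancellation}\label{sec:cancel}

The purpose of this section is to prove the following.

\begin{prop}\label{prop:cancel}
Let $d\ge4$, and let $\gamma_0$ and $\gamma_1$ be nondegenerate closed orbits of a horizontal field $X$, of the same period $m$ and opposite signs. Suppose they are homotopic through horizontal loops in an open set $O$ which meets no other closed orbit of period at most $m$. Then there is a horizontal field $X'$, equal to $X$ outside a compact subset of $O$, whose closed orbits of period at most $m$ are exactly those of $X$ other than $\gamma_0$ and $\gamma_1$.
\end{prop}

By Lemma~\ref{lem:normal}, we may assume that $X$ has the form~\eqref{eq:normal} near each $\gamma_i$. We refer to these two coordinate neighborhoods as the \emph{end charts}, and we write $\varphi$ for the flow of $X$.

Our first task is to put the homotopy in general position. Given a map $K\colon[0,1]\times\R/m\Z\to T$, a \textbf{chord} of $K$ is a triple $(a,b,s)$, where $a$ and $b$ are interior points of the domain, $0<s\le m$, and $\varphi_s(K(a))=K(b)$. We call $a$ and $b$ its endpoints. The \emph{circles} of $K$ are the sets $\{x\}\times\R/m\Z$.

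\begin{lem}\label{lem:annulus}
There is an embedding $K\colon[0,1]\times\R/m\Z\to O$ with $\pi(K(x,t))=t\bmod1$ and the following properties.
\begin{enumerate}
\item In the end charts, $K(x,t)$ is the point $(t,w,y)=(t,(x,0),0)$ for $x$ near $0$, and the point $(t,(1-x,0),0)$ for $x$ near $1$.
\item $X$ is nowhere tangent to the interior of $K$.
\item There are finitely many chords, and two endpoints of chords which lie on the same circle are equal.
\end{enumerate}
\end{lem}
\begin{proof}
We can arrange that the given homotopy $K$ satisfies (1) on small closed collars of the boundary. If the collars are small enough, then by the properties of $W_\pm$ no trajectory of length less than $m+1$ joins two interior points of the collars.

Regard $K$ as a section of a bundle with fiber $M$, and apply multijet transversality relative to the collars. Pairs $(x,t)\ne(x',t')$ with $t-t'\in\Z$ form a manifold of dimension $3$, and $K(x,t)=K(x',t')$ imposes $d$ conditions. So a generic $K$ is injective. The vectors $\partial_xK$ and $X-\partial_tK$ are vertical, and their linear dependence has codimension $d-1>2$. So for a generic $K$ they are independent at all interior points. Thus $K$ is an embedding and (2) holds.

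The interior of $K$ lies in $O\setminus(\gamma_0\cup\gamma_1)$, so it meets no closed orbit of period at most $m$. In particular $a\ne b$ for every chord. Triples $(a,b,s)$ of distinct interior points and a time $0<s<m+1$, subject to $\pi K(b)=\pi K(a)+s$, form a manifold of dimension $4$. The equation $\varphi_s(K(a))=K(b)$ imposes $d\ge4$ conditions, so for generic $K$ its solutions are isolated.

Chords cannot accumulate at the boundary of the annulus: a trajectory of length at most $m$ passing near $\gamma_i$ stays near $\gamma_i$, where the image of $K$ is just the collar. They cannot accumulate at $s=0$, by (2). They cannot accumulate at $a=b$ with $s>0$, since that would give a closed orbit through the interior. Hence there are finitely many.

Finally, precompose $K$ with a diffeomorphism $(x,t)\mapsto(x+\delta(x,t),t)$, compactly supported in the interior, so that distinct endpoints lie on distinct circles. This changes neither the image of $K$ nor its germ at the boundary.
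\end{proof}

We also write $K$ for the image of this embedding. Next we describe $X$ near it. For $0<x<1$ and small $z$, put
\[ \sigma(t,x,z)=\varphi_z\big(K(x,t-z)\big). \]
Then $\pi\sigma=t\bmod 1$, and $X$ corresponds under $\sigma$ to $\partial_t+\partial_z$. By (2), $\sigma$ is an immersion along $z=0$. For $x$ near $0$ we have $\sigma(t,x,z)=(t,e^{zW_\pm}(x,0),0)$ in the end chart, and similarly near $1$. So the strip with coordinates $(x,z)$ can be glued, along the arc $z=0$, to small discs in the $w$-planes of the two end charts.

The result is an open disc $B$ containing a compact arc $I$, a vector field $W$ on $B$, and an immersion $\R/m\Z\times B\to O$ which carries $\R/m\Z\times I$ bijectively to $K$. After shrinking $B$ around $I$, this is an embedding. Let $\Sigma$ be its image. Then $X$ is tangent to $\Sigma$, and
\[ X|_\Sigma=\partial_t+W. \]
The field $W$ is $\partial_z$ on the strip, and is $W_+$ near one end of $I$ and $W_-$ near the other. Its only zeros are the ends of $I$, and \emph{their indices add up to zero}.

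Choose a tubular neighborhood $N\subset O$ of $\Sigma$ whose fibers lie in fibers of $\pi$. Choose also a metric and a metric connection on the normal bundle. We take all three to be the standard ones in the end charts near $\gamma_0$ and $\gamma_1$. Let
\begin{itemize}
\item $p\colon N\to\Sigma\to B$ be the projection,
\item $\rho\colon N\to[0,\infty)$ be the squared length of the normal coordinate,
\item $E$ be the radial field in the normal direction, and
\item $Z$ be the lift of $\partial_t$ from $\Sigma$ to $N$ given by the connection.
\end{itemize}
The field $Y=Z-E$ is horizontal, and satisfies $dp(Y)=0$ and $Y\rho=-2\rho$. For a smooth function $\lambda\colon T\to(0,1]$ which is $1$ outside a compact subset of $N$, define the horizontal field
\[ X_\lambda=\lambda X+(1-\lambda)Y. \]
Near each $\gamma_i$ we have
\begin{equation}\label{eq:slowend}
  X_\lambda=\partial_t+\lambda W_\pm-y\partial_y .
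\end{equation}
It is important in the next lemma that the neighborhood does not depend on $\lambda$.

\begin{lem}\label{lem:slow}
There is a compact neighborhood $N_1\subset N$ of $K$ such that, whenever $\lambda=1$ outside $N_1$, the fields $X_\lambda$ and $X$ have the same closed orbits of period at most $m$.
\end{lem}
\begin{proof}
The orbits $\gamma_0$ and $\gamma_1$ persist by~\eqref{eq:slowend}, and the other closed orbits of $X$ of period at most $m$ miss $O$. So if the lemma fails, there are functions $\lambda_\nu$, equal to $1$ outside neighborhoods that shrink to $K$, and closed orbits $c_\nu\notin\{\gamma_0,\gamma_1\}$ of $X_{\lambda_\nu}$, of period at most $m$, which meet these neighborhoods. The fields $X_\lambda$ are uniformly bounded. Passing to a subsequence, the $c_\nu$ have a common period and converge uniformly to a loop $c$. This loop meets $K$, and away from $K$ it is a trajectory of $X$.

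Suppose first that $c$ meets some $\gamma_i$. By~\eqref{eq:slowend}, for large $\nu$ the whole of $c_\nu$ lies in the end chart, and so has period $m$. Since $|y|$ decreases strictly unless it vanishes, $y=0$ on $c_\nu$. The coordinate $w$ follows a trajectory of $W_\pm$ for a total time in $(0,m]$ and returns to its starting point, so $w=0$. Thus $c_\nu=\gamma_i$, a contradiction.

Hence $c\cap K$ is a compact subset of the interior of $K$. Near this set, use $p$ to regard $x$ and $z$ as functions on $N$. On $\Sigma$ we have $Xz=1$ and $Xx=0$, while $Yz=Yx=0$ everywhere. Moreover, $X$ and $Y$ are tangent to $\Sigma$. So on a fixed neighborhood of $c\cap K$, and for every $\lambda$,
\begin{equation}\label{eq:mono}
  X_\lambda z>0, \qquad |X_\lambda x|\le X_\lambda z, \qquad |X_\lambda\rho|\le C\rho .
\end{equation}
The first inequality shows that $c$ is not contained in $K$, since otherwise $z$ would increase strictly all the way around $c_\nu$.

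Let $c(t_0)\in K$. By the third inequality and Gronwall's lemma, applied to $c_\nu$, the curve $c$ lies in $\Sigma$ for $t$ near $t_0$. For such $t$, therefore, $c(t)\in K$ if and only if $z(c(t))=0$. By the first inequality $z\circ c$ is nondecreasing near $t_0$, so these times form an interval. It follows that $c^{-1}(K)$ is a finite union of closed intervals, some of which may be points. By the second inequality, $x\circ c$ is constant on each of them.

The complementary arcs of $c$ are thus chords, of total length at most $m$, and each ends on the circle where the next begins. By Lemma~\ref{lem:annulus}(3), each ends at the very point where the next begins. They therefore fit together into a closed orbit of $X$, of period at most $m$, through an interior point of $K$. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
Choose closed discs $B_0\subset\operatorname{int}B_1\subset B$ with $I\subset\operatorname{int}B_0$, and a number $\rho_0>0$, such that the compact set
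\[ N_2=\{p\in B_1,\ \rho\le\rho_0\} \]
lies in the interior of $N_1$. The total index of $W$ on $B_0$ is zero, so there is a nowhere vanishing field $W'$ on $B$ which agrees with $W$ outside $B_0$. Let $V$ be the lift of $W'-W$ to $N$ given by the connection, multiplied by a function of $\rho$ which is $1$ at $0$ and vanishes for $\rho\geq\rho_0/2$. Then $V$ is vertical, and is supported in $S=\{p\in B_0,\ \rho\le\rho_0/2\}$.

For $\varepsilon>0$, choose $\lambda$ equal to $\varepsilon$ on $N_2$ and to $1$ outside $N_1$, and put
\[ X'=X_\lambda+\varepsilon V. \]
On $N_2$ we have $X'=Y+\varepsilon G$, where $G=X-Y+V$ is tangent to $\Sigma$ and does not depend on $\varepsilon$. So for small $\varepsilon$, we have $X'\rho\le-\rho$ on $N_2$, and $p$ moves at speed $O(\varepsilon)$ there. Consequently a trajectory of $X'$ which starts in $S$ stays in $N_2$ for time $m$.

Suppose such a trajectory closes up in time at most $m$. Then $\rho=0$ along it, so it lies in $\Sigma\cap N_2$, where $X'=\partial_t+\varepsilon W'$. It projects to a closed trajectory of $W'$ in $B_1$ of duration at most $\varepsilon m$. For small $\varepsilon$ there is none, since $W'$ has no zeros on the compact set $B_1$.

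Thus the closed orbits of $X'$ of period at most $m$ are exactly the closed orbits of $X_\lambda$ of period at most $m$ which miss $S$. By Lemma~\ref{lem:slow}, these are the ones claimed.
\end{proof}

\section{Diffeomorphisms}\label{sec:smooth}

For the rest of the paper we fix $n$ and assume $d\ge4$. An \textbf{$n$-orbit} is a closed orbit whose period divides $n$. Both theorems will be proved by building a field which has the desired behavior near an invariant set $\Lambda$, and then removing all the $n$-orbits outside $\Lambda$, one period at a time.

\begin{defn}
A compact $X$-invariant set $\Lambda\subset T$ is \textbf{admissible} if
\begin{enumerate}
\item every neighborhood of $\Lambda$ contains a finite disjoint union of tubes having $\Lambda$ in its interior, and
\item some neighborhood of $\Lambda$ meets no $n$-orbit outside $\Lambda$.
\end{enumerate}
\end{defn}

If $\Lambda$ is admissible and $m\mid n$, then $\Lambda$ cuts $\Fix(g_X^m)$ into two compact pieces. For $\alpha\in\cR_m$ we accordingly have
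\begin{equation}\label{eq:split}
  I_m(\alpha)=I_m^{\Lambda}(\alpha)+I_m^{\mathrm{out}}(\alpha),
\end{equation}
where the two terms are the indices of $g_X^m$ on the points of class $\alpha$ inside and outside $\Lambda$. Admissibility and $I_m^\Lambda$ depend only on the germ of $X$ along $\Lambda$. By~\eqref{eq:split}, so does $I_m^{\mathrm{out}}$.

\begin{prop}\label{prop:step}
Let $\Lambda$ be admissible for $X$, let $m\mid n$, and suppose that all $n$-orbits of period less than $m$ lie in $\Lambda$.
\begin{enumerate}
\item For every $\alpha\in\cR_m$, the integer $I_m^{\mathrm{out}}(\alpha)$ is divisible by $m$.
\item If $I_m^{\mathrm{out}}(\alpha)=0$ for all $\alpha\in\cR_m$, then there is a horizontal field, equal to $X$ near $\Lambda$, all of whose $n$-orbits of period at most $m$ lie in $\Lambda$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose a finite disjoint union $F$ of tubes, with $\Lambda$ in its interior, such that every $n$-orbit meeting $F$ lies in $\Lambda$. Since $\Lambda$ is invariant, it has a compact neighborhood $F'$ such that every trajectory of length at most $n$ meeting $F'$ lies in $\operatorname{int}F$.

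By the Kupka--Smale theorem, a small perturbation outside $F'$ makes hyperbolic all closed orbits of period at most $m$ that are not contained in $\operatorname{int}F$. By compactness there are then finitely many of these.

If the perturbation is small enough, it remains true that every $n$-orbit which meets $F$, or has period less than $m$, lies in $\Lambda$. Otherwise we would find perturbations tending to $X$ with offending orbits, and a subsequence of these orbits would converge to an $n$-orbit of $X$ which meets $F$ or has period less than $m$. The limit lies in $\Lambda$. So the offending orbits eventually lie in $F'$, where the field was not changed, and hence lie in $\Lambda$ after all.

Now the closed orbits outside $\Lambda$ with period dividing $m$ all have period exactly $m$. They are finite in number, nondegenerate, and disjoint from $F$. Thus $I^{\mathrm{out}}_m(\alpha)$ is $m$ times the sum of the signs of those in class $\alpha$, which proves (1).

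Under the hypothesis of (2), these orbits can be arranged in pairs having the same class and opposite signs. Let $\gamma_0,\gamma_1$ be one pair, and let $O$ be the complement of $F$ and of all other closed orbits of period at most $m$. This set is open, since only finitely many of those orbits leave $F$.

By Lemma~\ref{lem:loops}, $\gamma_0$ and $\gamma_1$ are homotopic through horizontal loops in $T$. In each fiber of $\pi$ the homotopy is one-dimensional, while a horizontal loop is zero-dimensional. So by general position we can make the homotopy miss the cores of the tubes in $F$. We then push it radially out of $F$ within the fibers, and use general position again to make it miss the finitely many other orbits. It now lies in $O$.

Proposition~\ref{prop:cancel} removes $\gamma_0$ and $\gamma_1$. It creates no closed orbits of period at most $m$, and does not change the field near $F$ or near the remaining ones. We can therefore repeat the process with each of the other pairs.
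\end{proof}

Note that this step may create orbits of period greater than $m$. They are dealt with later in the induction.

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
That (1) implies (2) is the additivity of the fixed point index.

Assume (2). By Lemma~\ref{lem:loops} and general position, the classes $\beta_i$ are represented by disjoint embedded horizontal loops. Take coordinates~\eqref{eq:tube} around the $i^{\mathrm{th}}$ loop. By the hypothesis on orientations, $J^{-1}h_i$ preserves orientation, so it is isotopic to the identity through germs of diffeomorphisms fixing $0$. Such an isotopy, taken constant near its ends, is the flow of a horizontal field near the loop whose return map is $h_i$. Extend these fields to a horizontal field $X$ on $T$.

The union $\Lambda$ of the loops is admissible, because $0$ is isolated in $\Fix(h_i^{n/k_i})$. The right side of~\eqref{eq:trace} is $\sum_\alpha I_m^\Lambda(\alpha)\cdot\alpha$. Thus $I^{\mathrm{out}}_m=0$ for all $m\mid n$, and this stays true for any field with the same germ along $\Lambda$.

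Apply Proposition~\ref{prop:step}(2) to the divisors of $n$ in increasing order. We obtain a field $X'$, equal to $X$ near $\Lambda$, all of whose $n$-orbits lie in $\Lambda$. Then $g=g_{X'}$ satisfies (1).
\end{proof}

Corollary~\ref{cor:converse} follows because fixed point classes of $f^m$ in the same $f$-orbit have the same index~\cite{jiang:lectures}, so that $R_m(f)=0$ exactly when $N(f^m)=0$.

\section{Homeomorphisms}\label{sec:top}

For Theorem~\ref{thm:top} we replace the isolated orbits of \S\ref{sec:smooth} by periodic discs, which will be collapsed to points at the end. The advantage of a disc is that its contribution to the Reidemeister traces can be adjusted.

Let $\cS$ be a system of $n$-representatives. Represent its members by disjoint embedded horizontal loops. For $\beta\in\cS$ of degree $k$, take coordinates~\eqref{eq:tube} around the corresponding loop, and now write
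\[ u=(w,z,y)\in\mathbb{C}\times\R\times\R^{d-3}. \]
Since $d\ge4$, the matrix $J$ acts only on $y$. Choose disjoint open intervals $A_j\subset(0,1)$, one for each divisor $j$ of $n/k$. Choose a smooth function $\omega$ on $[0,\infty)$ which is constant near $0$ and equals $2\pi/(jk)$ on $A_j$. Choose also a smooth function $b$ which vanishes on $[0,1]$ and is positive on $(1,\infty)$. Writing $\partial_\theta$ for the angular field in the $w$-plane, consider
\begin{equation}\label{eq:model}
  \partial_t+\omega(|w|)\,\partial_\theta+\big(z^2+b(|w|)\big)\partial_z-y\partial_y
\end{equation}
near the invariant set
\[ \Lambda_\beta=\{|w|\le1,\ z=0,\ y=0\}. \]
Let $X$ be a horizontal field given by~\eqref{eq:model} near each $\Lambda_\beta$, and let $\Lambda=\bigcup_{\beta\in\cS}\Lambda_\beta$.

An $n$-orbit passing close enough to $\Lambda_\beta$ stays in the chart. It has $y=0$, and since $z$ is nondecreasing it must have $z^2+b(|w|)=0$. So it lies in $\Lambda_\beta$, and $\Lambda$ is admissible. The class of any closed orbit in $\Lambda_\beta$, traversed any number of times, is a power of $\beta$. The points of $\Lambda_\beta$ with $|w|\in A_j$ lie on closed orbits of period $jk$ and class $\beta^j$.

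\begin{lem}\label{lem:birth}
Let $X$ be any horizontal field for which $\Lambda$ is admissible. Let $c\subset\Lambda_\beta$ be a closed orbit with $|w|\in A_j$ near which $X$ is given by~\eqref{eq:model}. Then we can change $X$ in an arbitrarily small neighborhood of $c$, without changing it on $\Lambda$, so that exactly one $n$-orbit is added and none is lost. The new orbit lies outside $\Lambda$ and is nondegenerate. It has period $jk$, class $\beta^j$, and whichever sign we wish.
\end{lem}
\begin{proof}
Put $m=jk$. Near $c$ write $w=e^{2\pi it/m}(w_0+w')$, with $w'=0$ on $c$, and let $v=(w',z)\in\R^3$. Then $(t,v,y)$ are coordinates on a neighborhood of $c$ of the form~\eqref{eq:tube}, in which $\Lambda=\{z=0,\ y=0\}$ and
\[ X=\partial_t+z^2\partial_z-y\partial_y. \]
Let $U$ be a vector field on $\R^3$ which equals $\partial_z$ outside the unit ball and has exactly two zeros, both nondegenerate, at $(0,0,0)$ and $(0,0,\frac12)$. Their indices are opposite, and the index of the second may be prescribed. Let $\chi$ be a cutoff function equal to $1$ near $0$ and supported in $[0,1)$. For small $\delta>0$, replace the term $z^2\partial_z$ by
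\[ z^2\Big(\chi\big(|y|/\delta\big)\,U(v/\delta)+\big(1-\chi(|y|/\delta)\big)\,\partial_z\Big). \]
This changes $X$ only on $\{|v|\le\delta,\ |y|\le\delta\}$, and not at all on $\Lambda$. For small $\delta$, this set meets none of the old $n$-orbits outside $\Lambda$.

A trajectory starting in this set satisfies $|v|\le2\delta$ and $|y|\le\delta$ for time $n$, since $v$ moves at speed $O(\delta^2)$. If it is an $n$-orbit, then $y=0$, and $v$ is a periodic solution of $\dot v=z^2U(v/\delta)$. On the ball $|v|\le2\delta$ the right side has Lipschitz constant $L=O(\delta)$. Since $\dot v$ has mean zero over a period, $\max|\dot v|\le nL\max|\dot v|$, so $v$ is constant when $\delta$ is small. Therefore either $z=0$, in which case the orbit lies in $\Lambda$, or $v=(0,0,\delta/2)$.

The last orbit has period $m$ and is homotopic to $c$. Its linearized return map is the direct sum of a contraction and $e^{mA}$, where $A=\frac\delta4DU(0,0,\frac12)$. For small $\delta$ it is nondegenerate, and its sign is that of $\det(-A)$.
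\end{proof}

\begin{prop}\label{prop:discs}
There is a horizontal field for which $\Lambda$ is invariant and contains all the $n$-orbits.
\end{prop}
\begin{proof}
We treat the divisors $m$ of $n$ in increasing order. Assume inductively that $\Lambda$ is admissible and contains all $n$-orbits of period less than $m$. Assume also that $X$ is still given by~\eqref{eq:model} near the points of $\Lambda_\beta$ with $|w|\in A_j$, whenever $j\deg\beta\ge m$.

Only finitely many $\alpha\in\cR_m$ have $I_m^{\mathrm{out}}(\alpha)\ne0$, and each of them is a power of a member of $\cS$. For if $\alpha$ is not such a power, then no point of $\Lambda$ has class $\alpha$, so $I_m^{\mathrm{out}}(\alpha)=I_m(\alpha)$; and this vanishes by the definition of a system of $n$-representatives.

For each such $\alpha$, choose $\beta\in\cS$ and $j$ with $\alpha=\beta^j$. By Proposition~\ref{prop:step}(1), $I_m^{\mathrm{out}}(\alpha)=me$ for some integer $e$. Apply Lemma~\ref{lem:birth} in disjoint neighborhoods of $|e|$ distinct orbits in $\Lambda_\beta$ with $|w|\in A_j$, each time choosing the sign opposite to that of $e$. This makes $I_m^{\mathrm{out}}(\alpha)=0$. It does not affect the other classes in $\cR_m$, and it preserves the inductive assumptions apart from the form of $X$ over this one interval $A_j$.

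Now Proposition~\ref{prop:step}(2) removes the $n$-orbits of period $m$ outside $\Lambda$, without changing the germ of the field along $\Lambda$. This completes the inductive step.
\end{proof}

It remains to collapse the discs. We prove slightly more than was claimed in \S\ref{sec:intro}.

\begin{thm}\label{thm:system}
For any system $\cS$ of $n$-representatives, $f$ is isotopic to a homeomorphism $g$ for which $\Fix(g^n)$ consists of one orbit of least period $\deg\beta$ for each $\beta\in\cS$.
\end{thm}
\begin{proof}
Let $g_0$ be the return map of the field in Proposition~\ref{prop:discs}. It is smoothly isotopic to $f$. The set $\Lambda_\beta\cap M$ consists of $\deg\beta$ discs, which $g_0$ permutes cyclically, and $\Fix(g_0^n)$ lies in the union of all these discs.

Each disc $D$ is a compact convex set containing the origin in a coordinate chart of $M$, and these charts are disjoint. In each chart put
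\[ q_s(u)=\Big(1-s+s\min\big(1,\operatorname{dist}(u,D)\big)\Big)\,u, \qquad 0\le s\le1, \]
and extend $q_s$ to $M$ by the identity. The distance to $D$ is nondecreasing along rays from the origin. Hence $q_0$ is the identity, $q_s$ is a homeomorphism for $s<1$, and $q_1$ is a surjection whose only nontrivial fibers are the discs.

Since $g_0$ permutes the discs, for each $s$ there is a unique homeomorphism $g_s$ with $g_sq_s=q_sg_0$. The map $(s,x)\mapsto(s,q_s(x))$ is a closed surjection, and therefore a quotient map, so $g_s(x)$ is continuous in $(s,x)$. Thus $g=g_1$ is isotopic to $g_0$.

The discs belonging to $\beta$ become one orbit of $g$ of least period $\deg\beta$. Off these orbits, $g$ is conjugate to the restriction of $g_0$ to the complement of the discs, so $g^n$ has no other fixed points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Apply Theorem~\ref{thm:system} to a system $\cS$ which realizes the minimum in Definition~\ref{def:NF}. Then $\#\Fix(g^n)=\NF_n(f)$.

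An essential class of degree $n$ which is not a proper power must belong to $\cS$. Conversely, a member of $\cS$ of degree $n$ represents no class of degree dividing $n$ except itself. By minimality it is essential, since otherwise it could be omitted, and it is not a proper power, since otherwise it could be replaced by a root. Hence $g$ has exactly $\NP_n(f)$ points of least period $n$.
\end{proof}

\section{Conclusions and future work}\label{sec:conclusions}

In dimensions at least four, requiring invertibility does not increase the least number of periodic points of a given period in the homotopy class of a diffeomorphism. Requiring smoothness as well does increase it, as Example~\ref{eg:spheres} shows. By Theorem~\ref{thm:smooth}, the smooth minimum is the least value of $\sum k_i$ among solutions of~\eqref{eq:trace} with the correct orientations. Computing it is therefore a question about the Reidemeister traces and about germs.

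Our arguments have two limitations. First, we have assumed that the initial map $f$ is a diffeomorphism. A version of Theorem~\ref{thm:top} for arbitrary homeomorphisms of topological manifolds would need a replacement for the transversality used in \S\ref{sec:cancel} and \S\ref{sec:smooth}. Second, we prove nothing in dimension three. The chords of a generic annulus form a set of dimension $4-d$, so for $d=3$ they come in one-parameter families. They may then link up into the closed chains which Lemma~\ref{lem:slow} has to exclude.

\end{document}
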